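\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\ds}{/\!\!/}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\tPi}{\tilde{\Pi}}

\title{On Fixed Points in Character Varieties and the Normaliser of a Graph}
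\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a connected complex reductive group and let $\Gamma=\Pi/\tPi$ be a finite quotient of a finitely generated group. A theorem of Shu determines which strongly irreducible $\Gamma$-fixed points of the $G$-character variety of $\tPi$ come from $G\rtimes\Gamma$-representations of $\Pi$. We prove it in about a page, without choosing coset representatives or intertwiners. A single group, the normaliser of the graph of the representation modulo that graph, solves the extension problem for all the semi-direct products at once. We also give a short proof of Shu's dimension formula for generic $\GL_n\rtimes\langle\sigma\rangle$-character varieties, and show that these varieties are orbifolds which need not be smooth.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
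Let $G$ be a connected complex reductive group with centre $Z_G$, and let $\tilde X\to X$ be a Galois covering of Riemann surfaces with finite group $\Gamma$. When $\Gamma$ acts on $G$, there are twisted $G$-local systems on $X$, with monodromy in $G\rtimes\Gamma$. Their pull-backs to $\tilde X$ are ordinary $G$-local systems whose isomorphism classes are fixed by $\Gamma$. The main theorem of \cite{Shu} says which strongly irreducible fixed points are obtained in this way.

Only the fundamental groups matter, so we start from a finitely generated group $\Pi$, a normal subgroup $\tPi$ with finite quotient $\Gamma$, and a homomorphism $\psi:\Gamma\to\Aut G$. A homomorphism $\Pi\to G\rtimes_\psi\Gamma$ is \textit{admissible} if it lifts the quotient map $\Pi\to\Gamma$. Its restriction $\tPi\to G$ is its \textit{underlying $G$-representation}. The group $\Gamma$ acts on $\Ch(\tPi,G)=\Hom(\tPi,G)\ds G$. It preserves the locus $\Ch^\circ(\tPi,G)$ of \textit{strongly irreducible} representations, that is, irreducible ones with stabiliser $Z_G$. (For $G=\GL_n$ the condition on the stabiliser is automatic.)

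Write $\Omega(\psi):\Gamma\to\Out G$ for the outer action induced by $\psi$. A homomorphism $\psi':\Gamma\to\Aut G$ with $\Omega(\psi')=\Omega(\psi)$ gives an element of $H^1(\Gamma,\Inn G)$, whose image under the connecting map is denoted by $\delta(\psi')\in H^2(\Gamma,Z_G)$.

\begin{Thm}[{\cite[Theorem 1]{Shu}}]\label{main}
Let $\trho:\tPi\to G$ be a strongly irreducible representation whose orbit $[\trho]$ is fixed by $\Gamma$.
\begin{itemize}
\item[(i)] There is a canonical class $\mathfrak c([\trho])\in H^2(\Gamma,Z_G)$ attached to the orbit $[\trho]$. The fibres of $\mathfrak c$ thus partition $\Ch^\circ(\tPi,G)^\Gamma$.
\item[(ii)] For every $\psi'$ with $\Omega(\psi')=\Omega(\psi)$, the representation $\trho$ underlies an admissible $G\rtimes_{\psi'}\Gamma$-representation of $\Pi$ if and only if $\mathfrak c([\trho])^{-1}=\delta(\psi')$.
\end{itemize}
\end{Thm}

The proof in \cite[\S 2]{Shu} chooses coset representatives for $\tPi$ and an intertwiner for each of them, and writes down an explicit $2$-cochain. Five things then have to be checked: the cochain is central; it is a cocycle; its class is independent of the choices; when it is trivial, an explicit formula defines a homomorphism on $\Pi$; and it transforms correctly when $\psi$ is changed. The second of these is quoted there from earlier work, and the fourth is left as a direct computation.

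We argue instead with the graph $R$ of $\trho$, viewed as a subgroup of $G\rtimes_\psi\Pi$, and with its normaliser $N$. The hypotheses on $\trho$ say that $E=N/R$ is an extension of $\Gamma$ by $Z_G$ (Lemma \ref{exact}). No choice has been made, so the first three checks disappear. Next, the admissible $G\rtimes_{\psi'}\Gamma$-representations extending $\trho$ are the same thing as the sections of $E\to\Gamma$ whose factor set is a given cocycle representing $\delta(\psi')$ (Proposition \ref{sections}). Here the fourth check is replaced by the remark that a coset of $R$ has at most one element over each element of $\Pi$. What remains of the fifth is a single multiplication, equation \eqref{product}. Of group cohomology we need only the definitions, and Proposition \ref{sections} holds for reducible representations too.

The introduction of \cite{Shu} contains one other theorem, which is independent of Theorem \ref{main}. It asserts that the $\GL_n\rtimes\langle\sigma\rangle$-character variety $\Ch_{\mathcal C}$ of a double covering, with generic monodromy classes $\mathcal C=(C_j)_j$, is smooth, and it gives its dimension. The smoothness assertion, as stated in the arXiv version, is false. In Section \ref{double} we prove the following corrected form by linear algebra and Luna's slice theorem, without using parabolic subgroups of non-connected groups.

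\begin{Thm}\label{orb}
Let $g$ be the genus of the base. If $\mathcal C$ is generic, then $\Ch_{\mathcal C}$ has at worst finite quotient singularities, and each of its components has dimension
$$(2g-2)n^2+\sum_j\dim C_j.$$
It is smooth at every point with stabiliser $\{\pm1\}$. There is a generic $\mathcal C$ for which it is singular.
\end{Thm}

We close the introduction with the sources of the ideas used here. The obstruction to extending an invariant irreducible representation goes back to Clifford \cite{Cl}, and its description by a group extension is classical for linear representations \cite{Da,Th}. Shu attributes part (i) of Theorem \ref{main} to Wu and to Schaffhauser. See \cite[\S 2]{Sch} for a version for bundles, \cite[\S 3.2]{HWW} for subgroups of index $2$, and \cite[\S 1]{GU} for an argument by cochains when $\psi$ is trivial. Descriptions of more general fixed loci are given in \cite{Ba}. The closest argument to ours is that of Dekimpe, Hartl and Wauters \cite[\S 5]{DHW}, who construct the transgression map for \textit{abelian} coefficients as the class of $N/R$. We take this construction from them. Similar extensions are used for Langlands parameters, for instance in \cite{DF}. The effect of an inner twist on a factor set is also classical; see \cite[Chapitre I, \S 5]{Ser} and \cite[\S 2.1]{BGGM}. Our contribution is to combine these two ideas in Proposition \ref{sections}, so that the one group $E$ serves for every $\psi'$. In Section \ref{double}, the determinant argument is modelled on the one for $\GL_n$ in \cite[\S 2.1]{HLR}, and the tangent space argument is a form of Goldman's \cite{Go84}. For connected structure groups, compare Theorem \ref{orb} with \cite[Proposition 16]{KNWG}.

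\numberwithin{Thm}{section}
\numberwithin{equation}{subsection}

\section{Preliminaries}
We write $\bar\gamma\in\Gamma$ for the image of $\gamma\in\Pi$, and $\ad g$ for conjugation by $g$. A family indexed by $\Gamma$ is also regarded as indexed by $\Pi$. For example, $\psi_\gamma$ means $\psi(\bar\gamma)$.

\subsection{Fixed Points}
The action of $\Gamma$ on $\Ch(\tPi,G)$ is induced by
$${}^\gamma\!\trho(\alpha)=\psi_\gamma\big(\trho(\gamma^{-1}\alpha\gamma)\big),\qquad\gamma\in\Pi,\ \alpha\in\tPi.$$
Hence a representation as in Theorem \ref{main} has the following two properties, which are all that we will use.
\begin{itemize}
\item[(INV)] For each $\gamma\in\Pi$, the representation ${}^\gamma\!\trho$ is $G$-conjugate to $\trho$.
\item[(CEN)] $\Stab_G(\trho)=Z_G$.
\end{itemize}

\subsection{Factor Sets}\label{factor}
A \textit{section} of a group homomorphism $E\to\Gamma$ is a map of sets $\sigma\mapsto e_\sigma$ with $e_\sigma$ lying over $\sigma$. Its \textit{factor set} is $(e_\sigma e_\tau e_{\sigma\tau}^{-1})_{\sigma,\tau}$.

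Suppose that $1\to Z_G\to E\to\Gamma\to1$ is exact and that $E$ acts on $Z_G$ through $\psi$. Associativity in $E$ says that each factor set is a $2$-cocycle. The other sections are the $(z_\sigma e_\sigma)_\sigma$ with arbitrary $z_\sigma\in Z_G$, and this change multiplies the factor set by the coboundary $z_\sigma\psi_\sigma(z_\tau)z_{\sigma\tau}^{-1}$. So \textit{the factor sets of the sections of $E$ are exactly the cocycles in one cohomology class}, which we denote by $[E]\in H^2(\Gamma,Z_G)$.

\subsection{The Map $\delta$}\label{delta}
Let $\Omega(\psi')=\Omega(\psi)$, and write $\psi'_\sigma=\ad x_\sigma\circ\psi_\sigma$ with $x_\sigma\in G$ and $x_1=1$. As $\psi$ and $\psi'$ are homomorphisms,
\begin{equation}\label{d}
x_\sigma\psi_\sigma(x_\tau)=d_{\sigma,\tau}\,x_{\sigma\tau}\quad\text{for some }d_{\sigma,\tau}\in Z_G.
\end{equation}
The class of the cocycle $d$ is, by definition, $\delta(\psi')$. We have $d_{1,\sigma}=d_{\sigma,1}=1$.

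\section{$\Ch^\circ(\tPi,G)^\Gamma$ and the Normaliser of a Graph}
This section contains the whole proof of Theorem \ref{main}.

\subsection{}
Let $P=G\rtimes_\psi\Pi$. Its elements are written $g\gamma$, with $\gamma g\gamma^{-1}=\psi_\gamma(g)$. In particular $\tPi$ commutes with $G$. For any homomorphism $\trho:\tPi\to G$, put
$$R=\{\trho(\alpha)\alpha\mid\alpha\in\tPi\},\qquad N=N_P(R),\qquad E=N/R.$$
Thus $R\subset G\times\tPi$ is the graph of $\trho$. The projection $P\to\Pi$ maps $R$ isomorphically onto $\tPi$ and induces a homomorphism $E\to\Gamma$. Since $Z_G$ centralises $R$ and meets it trivially, we may regard $Z_G$ as a subgroup of $E$.

\begin{Lem}\label{exact}
If $\trho$ satisfies \textup{(INV)} and \textup{(CEN)}, then $1\to Z_G\to E\to\Gamma\to1$ is exact.
\end{Lem}
\begin{proof}
Conjugation by $g\gamma$ takes the graph of $\trho$ to the graph of $\ad g\circ{}^\gamma\!\trho$. Therefore $N\to\Pi$ is surjective by (INV) and has kernel $Z_G$ by (CEN). The inverse image of $\tPi$ in $N$ is then $Z_G\times R$. Now divide by $R$.
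\end{proof}

An element $g\gamma$ acts on $Z_G$ by $\psi_\gamma$, so \S\ref{factor} applies, and we define
$$\mathfrak c([\trho]):=[E]^{-1}.$$
Conjugation by $g\in G$ carries the group $E$ of $\trho$ onto that of $\ad g\circ\trho$, and it induces the identity on $Z_G$ and on $\Gamma$. The class therefore depends only on the orbit. This proves Theorem \ref{main} (i).

\subsection{}
Let $\psi'$, $(x_\sigma)$ and $d$ be as in \S\ref{delta}.

\begin{Prop}\label{sections}
Let $\trho:\tPi\to G$ be any homomorphism. The admissible $G\rtimes_{\psi'}\Gamma$-representations with underlying $G$-representation $\trho$ are in bijection with the sections of $E\to\Gamma$ with factor set $d$.
\end{Prop}
\begin{proof}
A map $\rho:\Pi\to G\rtimes_{\psi'}\Gamma$ lifting $\Pi\to\Gamma$ has the form $\rho(\gamma)=u(\gamma)\bar\gamma$ for a map $u:\Pi\to G$. It is a homomorphism if and only if $u(\gamma\eta)=u(\gamma)\psi'_\gamma(u(\eta))$ for all $\gamma,\eta\in\Pi$. To give $u$ is the same as to give the section $f(\gamma)=u(\gamma)x_\gamma\gamma$ of $P\to\Pi$. By \eqref{d},
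\begin{equation}\label{product}
f(\gamma)f(\eta)=u(\gamma)\,x_\gamma\,\psi_\gamma\big(u(\eta)x_\eta\big)\,\gamma\eta
=d_{\gamma,\eta}\,u(\gamma)\psi'_\gamma(u(\eta))\,x_{\gamma\eta}\,\gamma\eta.
\end{equation}
Hence $\rho$ is a homomorphism extending $\trho$ if and only if
\begin{equation}\label{twisted}
f(\gamma)f(\eta)=d_{\gamma,\eta}\,f(\gamma\eta)\ \text{ for all }\gamma,\eta\in\Pi,\qquad\text{and}\qquad f(\tPi)=R.
\end{equation}

Suppose that \eqref{twisted} holds. Since $d_{\gamma,\eta}=1$ when $\gamma$ or $\eta$ lies in $\tPi$, we have
$$f(\gamma)R=f(\gamma\tPi)=f(\tPi\gamma)=Rf(\gamma).$$
So $f(\gamma)$ lies in $N$, and its image $e_{\bar\gamma}\in E$ depends only on $\bar\gamma$. By \eqref{twisted}, the section $e$ has factor set $d$.

Conversely, let $e$ be a section with factor set $d$. The coset $e_{\bar\gamma}$ of $R$ has exactly one element over $\gamma$; call it $f(\gamma)$. Both $f(\gamma)f(\eta)$ and $d_{\gamma,\eta}f(\gamma\eta)$ belong to the coset $e_{\bar\gamma}e_{\bar\eta}$ and lie over $\gamma\eta$, so they are equal. Also $d_{1,1}=1$ forces $e_1$ to be the identity of $E$, which means that $f(\tPi)=R$. The two constructions are inverse to each other.
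\end{proof}

Under (INV) and (CEN), \S\ref{factor} shows that a section with factor set $d$ exists if and only if $d$ belongs to the class $[E]$, that is, if and only if $\delta(\psi')=\mathfrak c([\trho])^{-1}$. This proves Theorem \ref{main} (ii).

\begin{Rem}
The class $\mathfrak c$ agrees with the one in \cite[\S 2.6]{Shu}. There one chooses $\gamma_\sigma\in\Pi$ over $\sigma$ and $h_\sigma\in G$ with $\ad h_\sigma\circ\trho={}^{\gamma_\sigma}\!\trho$, and takes the class of
$$k_{\sigma,\tau}=h_{\sigma\tau}^{-1}\psi_\sigma(h_\tau)h_\sigma\,\trho(\alpha),\qquad\text{where }\alpha=\gamma_\sigma\gamma_\tau\gamma_{\sigma\tau}^{-1}.$$
The elements $n_\sigma=h_\sigma^{-1}\gamma_\sigma$ lie in $N$, and $n_\sigma n_\tau n_{\sigma\tau}^{-1}=\trho(\alpha)\alpha\cdot k_{\sigma,\tau}^{-1}$. So $k^{-1}$ is a factor set of $E$.
\end{Rem}

\section{Double Coverings}\label{double}
We now prove Theorem \ref{orb}. Nothing in this section is needed for Theorem \ref{main}.

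\subsection{Generic Conjugacy Classes}
Let $V=\mathbb C^n$, $G=\GL_n$ and $m=\lfloor n/2\rfloor$. From now on $\sigma$ is the involution $M\mapsto JM^{-t}J^{-1}$ of $G$, where $J$ is an invertible anti-diagonal matrix that is symmetric or skew-symmetric. Put $\bar G=G\rtimes\langle\sigma\rangle$. For a non-empty tuple $\mathcal C=(C_j)_j$ of $G$-conjugacy classes in $\bar G$, let $\Rep_{\mathcal C}$ be the variety of solutions of
$$\mu:=\prod_{i=1}^g[A_i,B_i]\prod_jY_j=1,\qquad Y_j\in C_j,$$
and let $\Ch_{\mathcal C}=\Rep_{\mathcal C}\ds G$. A solution is an admissible representation of $\pi_1(X)$ for a double covering $\tilde X\to X$ of punctured surfaces. There are two cases, and we recall from \cite[\S 4.4]{Shu} what \textit{generic} means in each.

(i). Branched covering. All $A_i$ and $B_i$ lie in $G$, and there is an even number of classes, all contained in $G\sigma$. The semi-simple part of $Y_j$ is conjugate to $\diag(a_{j,1},\ldots,a_{j,m},a_{j,m}^{-1},\ldots,a_{j,1}^{-1})\sigma$, so the eigenvalues of $Y_j^2$ are the $a_{j,i}^{\pm2}$. (If $n$ is odd, a middle entry $1$ is added to both lists.) Genericity means that
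$$\prod_j\prod_{i\in\mathbf A_j}a_{j,i}^{\pm2}\ne1$$
for all choices of signs and all non-empty subsets $\mathbf A_j\subset\{1,\ldots,m\}$ of a common size.

(ii). Unbranched covering. Here $g\ge1$ and $A_1\in G\sigma$, while all other entries lie in $G$. Let $a_{j,1},\ldots,a_{j,n}$ be the eigenvalues of $Y_j$. Genericity means that
$$\prod_j\Big(\prod_{i\in\mathbf A_j}a_{j,i}\prod_{i\in\mathbf B_j}a_{j,i}^{-1}\Big)\ne1$$
for all non-empty subsets $\mathbf A_j,\mathbf B_j\subset\{1,\ldots,n\}$ of a common size with $\mathbf A_j\cap\mathbf B_j=\varnothing$.

\begin{Lem}\label{novector}
Let $\mathcal C$ be generic and let $H\subset\bar G$ be generated by the entries of a point of $\Rep_{\mathcal C}$. Then $H$ fixes no non-zero $\xi\in\mathfrak{gl}_n$.
\end{Lem}
\begin{proof}
Suppose that $H$ fixes $\xi\ne0$. Let $\lambda$ be an eigenvalue of $\xi$ on $\xi V$, and put $W=\xi V\cap\ker(\xi-\lambda)$. This is a non-zero subspace, stable under $H_0=H\cap G$.

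Let $y=h\sigma\in H\setminus H_0$. The non-degenerate form $b(v,w)=w^t(hJ)^{-1}v$ satisfies
\begin{equation}\label{form}
b(yMy^{-1}v,Mw)=b(v,w)\qquad\text{for all }M\in G.
\end{equation}
Since $y$ fixes $\xi$, differentiating gives $b(\xi v,w)+b(v,\xi w)=0$. It follows that $b(v,w)=0$ for $v,w\in W$. Indeed, $2\lambda\,b(v,w)=0$; and if $\lambda=0$, we write $v=\xi v'$ and get $b(v,w)=-b(v',\xi w)=0$. So $W'=\{w\mid b(W,w)=0\}$ contains $W$. By \eqref{form}, $W'$ is stable under each $M\in H_0$, and the action of $M$ on $V/W'$ is dual to that of $yMy^{-1}$ on $W$. Consequently:
\begin{itemize}
\item[($\ast$)] The eigenvalues of $M|_W$ and the inverses of the eigenvalues of $yMy^{-1}|_W$ occupy disjoint places in the list of eigenvalues of $M$.
\end{itemize}

Consider the character $\chi(M)=\det(M|_W)$ of $H_0$, which is the image of $\pi_1(\tilde X)$. The loops around the punctures of $\tilde X$ sum to zero in homology. Hence $\prod_j\chi(Y_j^2)=1$ in case (i), and $\prod_j\chi(Y_j)\chi(A_1Y_jA_1^{-1})=1$ in case (ii). In case (ii) this contradicts genericity, by ($\ast$) with $M=Y_j$ and $y=A_1$. In case (i), take $M=Y_j^2$ and $y=Y_j$. If $\nu_1,\ldots,\nu_l$ are the eigenvalues of $Y_j^2|_W$, then the pairs $\{\nu_s,\nu_s^{-1}\}$ occupy disjoint places among the eigenvalues of $Y_j^2$. Removing these pairs one at a time, we find distinct indices $i_s$ with $\nu_s=a_{j,i_s}^{\pm2}$. This again contradicts genericity.
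\end{proof}

\subsection{Singularities and Dimension}
\begin{Lem}\label{submersion}
If $\mathcal C$ is generic, then $\mu$, as a map to $G$, is a submersion at each point of $\Rep_{\mathcal C}$.
\end{Lem}
\begin{proof}
The trace form on $\mathfrak{gl}_n$ is non-degenerate and $\bar G$-invariant. When $Y\in\bar G$ moves in its $G$-conjugacy class, $\ud Y\,Y^{-1}$ runs over $(1-\Ad Y)\mathfrak{gl}_n$, whose orthogonal is the fixed space of $Y$.

Let $\xi$ be orthogonal to the image of $\ud\mu$. Write $\mu=\mu_1\cdots\mu_r$, each factor being a commutator or some $Y_j$. We show by induction on $s$ that the entries occurring in $\mu_s$ fix $\xi$. As $\mu_1\cdots\mu_{s-1}$ fixes $\xi$, varying these entries alone shows that $\xi$ is orthogonal to the image of $\ud\mu_s\,\mu_s^{-1}$. This settles the case $\mu_s=Y_j$. If $\mu_s=[A,B]$, put $U=ABA^{-1}$ and $U'=(AB)A^{-1}(AB)^{-1}$, so that $\mu_s=UB^{-1}=U'A$. Varying $A$ shows that $U$ fixes $\xi$, and varying $B$ shows that $U'$ does. Since $U'=UA^{-1}U^{-1}$, both $A$ and $B$ fix $\xi$. This completes the induction, and $\xi=0$ by Lemma \ref{novector}.
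\end{proof}

\begin{proof}[Proof of Theorem \ref{orb}]
By Lemma \ref{submersion}, $\Rep_{\mathcal C}$ is smooth, and its components have dimension $(2g-1)n^2+\sum_j\dim C_j$. It is open in the affine variety obtained by replacing each $C_j$ by its closure. The proof of Lemma \ref{novector} uses only eigenvalues, so it shows that all stabilisers on this affine variety are finite. All its orbits then have the same dimension and so are closed, and $\Ch_{\mathcal C}$ is open in its quotient.

We use Luna's slice theorem \cite{Lu} in the following form. If a reductive group acts on a complex affine variety, then near the image of a smooth point with closed orbit, the quotient is \'etale locally the quotient of the normal space to the orbit by the stabiliser. This gives the dimension formula and the nature of the singularities. It also gives smoothness where the stabiliser is $\{\pm1\}$, because this subgroup acts trivially. The last assertion is Example \ref{singular}.
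\end{proof}

\begin{Eg}\label{singular}
Take the unbranched case with $n=2$, $g=1$ and $J$ skew-symmetric, so that $\sigma(M)=M/\det M$. Let $\mathcal C$ consist of the single class of $\diag(\sqrt{-1},-\sqrt{-1})$. It is generic, because the ratio of the two eigenvalues is not $1$. Writing $A_1=A\sigma$ and $B_1=B$, we have $[A_1,B_1]=[A,B]/\det B$. Therefore
$$\Rep_{\mathcal C}\cong\{(A,B)\in\GL_2^2\mid\det B=\pm1,\ \tr[A,B]=0\},$$
and $h\in G$ acts by $(A,B)\mapsto(\det(h)\,hAh^{-1},hBh^{-1})$. Restrict to the open and closed subset where $\det B=1$. Dividing by the scalar matrices replaces $A$ by its image in $\PGL_2=\SL_2/\{\pm1\}$, and it remains to divide by conjugation under $\SL_2$.

By the theorem of Vogt and Fricke (see \cite{Go09}), the traces $(x,y,z)=(\tr A,\tr B,\tr AB)$ identify $\SL_2^2\ds\SL_2$ with $\mathbb C^3$, and $\tr[A,B]=x^2+y^2+z^2-xyz-2$. So an open subset of $\Ch_{\mathcal C}$ is the quotient of the surface
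$$x^2+y^2+z^2-xyz=2$$
by the involution $(x,y,z)\mapsto(-x,y,-z)$. At the fixed point $(0,\sqrt2,0)$, the functions $x$ and $z$ are local coordinates on the surface. The quotient therefore has the singularity $\mathbb C^2/\{\pm1\}$ at this point.
\end{Eg}

\end{document}
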